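\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfW}{\mathsf W}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opp}{\boldsymbol{p}}
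\newcommand{\Dh}{\boldsymbol{\nabla}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the fermionic mean-field limit]{A Short Proof of the Mean-Field Limit\\ for Fermionic Mixed States\\ with Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chong, Lafleche and Saffirio that derives the Hartree--Fock equation from the many-body dynamics of fermionic mixed states, for potentials $\pm|x|^{-a}$ with $0<a<1/2$ and for $N^{-1/2}\ll h\lesssim N^{-1/3}$. The excitations are controlled by a single exponential moment whose weight is constant above the level $Nh^2$. Only one term of the generator then needs a cancellation, and this cancellation takes place in Hilbert--Schmidt norm. As a result, all that is needed from the Hartree--Fock solution is a bounded density and one derivative of its square root. The same argument treats $1/2\le a\le 1$ on a short time scale.
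\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Background}

\subsection{The Equations}

Let $\cF$ be the fermionic Fock space over $\h=L^2(\R^3)$, with annihilation operators $c_x$ and particle number $\cN$. For an operator $O$ on $\h$, we write $\Gamma(O)=\bigoplus_n O^{\otimes n}$ and $\dG(O)=\iint O(x,y)\,c_x^*c_y\dd x\dd y$. Fermions with the pair potential
\[
	K(x)=\kappa\,|x|^{-a},\qquad \kappa\in\R,\quad a\in(0,1],
\]
are governed in the mean-field scaling by the Hamiltonian
\[
	\sfH_N=\dG\big(\tfrac12|\opp|^2\big)+\sfW,\qquad
	\sfW=\frac1{2N}\iint K(x-y)\,c_x^*c_y^*c_yc_x\dd x\dd y .
\]
Here $N\ge1$, $h=2\pi\hbar\in(0,1]$ and $\opp=-i\hbar\nabla$. A state is an operator $\op_N\ge0$ on $\cF$ with $h^3\Tr\op_N=1$ and $\Tr(\cN\op_N)<\infty$. Its evolution and its one-particle density operator $\op_{N:1}$ are given by
\[
	\op_N(t)=e^{-it\sfH_N/\hbar}\,\op_N^\init\,e^{it\sfH_N/\hbar},\qquad
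	\Tr(O\op_{N:1})=N^{-1}\Tr\big(\dG(O)\op_N\big).
\]
The problem is to compare $\op_{N:1}$ with the solution $\op\ge0$ of the Hartree--Fock equation
\begin{equation}\label{eq:HF}
	i\hbar\,\partial_t\op=\big[\tfrac12|\opp|^2+B_{\op},\op\big],\qquad B_{\op}=K*\varrho-h^3\,\sfX_{\op},
\end{equation}
where $\varrho(x)=h^3\op(x,x)$ and $\sfX_\mu$ has the kernel $K(x-y)\,\mu(x,y)$. We normalize $h^3\Tr\op=1$. Solutions of \eqref{eq:HF} are understood to have finite kinetic energy, a class in which they are unique \cite{BDF}.

\subsection{Scaling and Reference State}

In the limit under study, $N\to\infty$ and $h\to0$ together. The operator $\omega=Nh^3\op$ has trace $N$. The Pauli principle requires $\omega\le1$, hence $h\lesssim N^{-1/3}$ when $\nrm{\op}_\infty$ is of order one. If $\nrm{\omega}_\infty<1$, the quasi-free state without pairing whose one-particle density operator is $\op$ is
\begin{equation}\label{eq:reference}
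	\op_{N,\op}=h^{-3}\det(1-\omega)\;\Gamma\big(\omega(1-\omega)^{-1}\big).
\end{equation}
In this state, the eigenmodes of $\omega$ are occupied independently, with probabilities equal to the eigenvalues. It is the reference state used in \cite{CLS}.

\subsection{State of the Art}

\subsubsection{Regular Potentials}
The joint mean-field and semiclassical limit of fermions goes back to Narnhofer and Sewell \cite{NS} and to Spohn \cite{Spohn}. Quantitative Hartree--Fock approximations for $h=N^{-1/3}$ were obtained in \cite{BPS,PP} for pure states. Mixed states were treated by Benedikter, Jak\v si\'c, Porta, Saffirio and Schlein \cite{BJPSS}.

\subsubsection{Singular Potentials}
For pure states, the Coulomb case is known under an assumption on the Hartree--Fock solution \cite{PRSS}. For mixed states and $a<1/2$, Chong, Lafleche and Saffirio \cite{CLS} proved a theorem with assumptions on the initial data only. This is the result reproved here. They extended it to long times in \cite{CLS2}, and their method is surveyed in \cite{Saffirio}. We know of no other proof. The recent papers \cite{GLW,LW} also deal with mixed states, but for data close to tensor powers.

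\subsubsection{Semiclassical Limit}
The passage from \eqref{eq:HF} to the Vlasov equation in Schatten norms is carried out in \cite{LS}. The Vlasov limit of \cite[Theorem~3.3]{CLS} is obtained by adding that estimate to the mean-field estimate, and this step is unaffected by what follows. Numbered references to \cite{CLS} follow its arXiv version.

\section{Functional Spaces}

We keep the conventions of \cite{CLS}. The Schatten norms are denoted by $\nrm{\cdot}_p$, and $p'=p/(p-1)$. On $\h$ and on $\cF$ we set $\nrm{\mu}_{\cL^p}=h^{3/p}\nrm{\mu}_p$, and on $\cF$ we also set
\[
	\nrm{\mu}_{\cL^1_k}=\nrm{(\cN+N)^k\mu}_{\cL^1}.
\]
On $\h$ we use the weight $m=1+|\opp|^2$, the quantum gradients $\Dh_{\!x}\mu=[\nabla,\mu]$ and $\Dh_{\!\xi}\mu=[x/(i\hbar),\mu]$, and the norm
\[
	\nrm{\mu}_{\cW^{1,2}}=\nrm{\mu}_{\cL^2}+\nrm{\Dh_{\!x}\mu}_{\cL^2}+\nrm{\Dh_{\!\xi}\mu}_{\cL^2}.
\]
Since $\Dh_{\!\xi}\mu$ has the kernel $(y-z)\mu(y,z)/(i\hbar)$,
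\begin{equation}\label{eq:kernel}
	h^3\iint (h+|y-z|)^2\,|\mu(y,z)|^2\dd y\dd z\le h^2\,\nrm{\mu}_{\cW^{1,2}}^2 .
\end{equation}

\section{Main Result}

We assume that there are constants $A,\eta>0$, independent of $N$ and $h$, such that
\begin{gather}
	\big\lVert\sqrt{\op^\init}\,m\big\rVert_{\cL^\infty}+\big\lVert\sqrt{\op^\init}\,m\big\rVert_{\cL^2}+\big\lVert\sqrt{\op^\init}\big\rVert_{\cW^{1,2}}\le A,\label{eq:hyp}\\
	Nh^3\,\nrm{\op^\init}_\infty\le1-\eta .\label{eq:pauli}
\end{gather}
We write $\op^\init_{N,\op}$ for the state \eqref{eq:reference} built from $\op^\init$.

\begin{theorem}[Mean-field limit]\label{thm:main}
	Let $a\in(0,\frac12)$ and $Nh^2>1$, and assume \eqref{eq:hyp} and \eqref{eq:pauli}. There exists $T>0$, depending only on $a$, $\kappa$ and $A$, such that for every state $\op_N^\init$, every $t\in[0,T]$, every $p\in[1,\infty]$ and every $k\ge\frac1{2p}+\frac32\big\lceil\frac{\ln N}{p\ln(Nh^2)}\big\rceil$,
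	\[
		\nrm{\op_{N:1}-\op}_{\cL^p}\le\frac{C}{\min(N^{1/2},Nh^{3/p'})}\Big(1+\nrm{\op_N^\init-\op_{N,\op}^\init}_{\cL^1_k}\Big).
	\]
	The constant $C$ depends only on $a,\kappa,A,\eta$ and $k$. It does not depend on $k$ if $Nh^2\ge\theta^{-1}\ln N$, where $\theta>0$ is the constant of Theorem~\ref{thm:general} below.
\end{theorem}

This contains \cite[Theorem~3.2]{CLS}, as the next two remarks explain. The factor $e^{\lambda t}$ that appears there is absorbed in $C$.

\begin{remark}[On the hypotheses]
	Let $m_n=1+|\opp|^n$ with $n\ge6$. The hypotheses of \cite{CLS} include bounds on $\op^\init m_n$ in $\cL^\infty$, and on $\sqrt{\op^\init}\,m_n$ and $(\Dh\sqrt{\op^\init})\,m_n$ in $\cL^2$ for both gradients $\Dh$. These imply \eqref{eq:hyp}. This is immediate for the last two terms. For the first, put $m_{(R)}=\min(m,R)$. The self-adjoint operator $m_{(R)}\op^\init m_{(R)}$ has the same spectral radius as $\op^\init m_{(R)}^2$, so
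	\[
		\big\lVert\sqrt{\op^\init}\,m_{(R)}\big\rVert_\infty^2\le\nrm{\op^\init m_{(R)}^2}_\infty\le C\,\nrm{\op^\init m_n}_\infty ,
	\]
	and we let $R\to\infty$. The remaining hypotheses of \cite{CLS} are not needed: second derivatives, derivatives in $\cL^q$ with $q>2$, spatial moments, and $[\cN,\op_N^\init]=0$.
\end{remark}

\begin{remark}[On the constants]
	The statement in \cite{CLS} does not list what its constants depend on, but its proof does. Condition \eqref{eq:pauli} is the strict Pauli bound assumed there, and the margin $\eta$ enters the constants through \cite[Lemma~7.1]{CLS}. The constants also depend on $k$: see the factor $C^k$ in \cite[Proposition~10.1]{CLS} and the last line of \cite[Section~11]{CLS}. Theorem~\ref{thm:main} has these same two dependences. The one on $k$ remains only in the window $Nh^2<\theta^{-1}\ln N$.
\end{remark}

\section{The Strategy and the General Result}

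\subsection{The General Result}

Theorem~\ref{thm:main} follows from the case $\alpha=0$ of the next statement, which involves no parameter $k$. Taking $\alpha>0$ requires no further argument and covers the Coulomb potential on short times.

\begin{theorem}\label{thm:general}
	Let $a\in(0,1]$ and $\alpha\in[0,1]$ with $\alpha>a-\frac12$, and assume \eqref{eq:hyp} and \eqref{eq:pauli}. Set $M=Nh^{2-2\alpha}$. There exist $T>0$, depending only on $a,\alpha,\kappa,A$, and $\theta,C>0$, depending in addition on $\eta$, such that for every state $\op_N^\init$, every $t\in[0,Th^\alpha]$ and every $p\in[1,\infty]$,
	\[
		\nrm{\op_{N:1}-\op}_{\cL^p}\le\frac C{N^{1/2}}+\frac{C}{Nh^{3/p'}}\Big(1+N^{1/p}e^{-\theta M}+\nrm{\op_N^\init-\op_{N,\op}^\init}_{\cL^1_{1/p}}\Big).
	\]
\end{theorem}

For instance, if $a<1/2$ and $\op_N^\init=\op^\init_{N,\op}$, the error in $\cL^1$ is at most $C(N^{-1/2}+e^{-\theta Nh^2})$. It tends to zero however slowly $Nh^2$ diverges.

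\subsection{The Strategy}

Take $\alpha=0$. The many-body equation is linear, so it suffices to treat the datum $\op^\init_{N,\op}$. We purify this state and count the excitations relative to $\op_{N,\op(t)}$. Their number can only increase by two or by four at a time. When $n$ excitations are present, the first process has amplitude $O(n^{3/2}/(h\sqrt N))$, by the Cauchy--Schwarz inequality alone. The second has amplitude $O(n)$, after a cancellation between the two copies of the system. Both are therefore $O(n)$ as long as $n\le Nh^2$, and a weight that is constant above this level does not see what happens beyond it. Gr\"onwall's lemma then bounds an exponential moment, which also shows that the level is rarely exceeded.

This replaces the auxiliary dynamics of \cite{CLS}, the appendix that constructs it, the iterated Duhamel expansion and the commutator decomposition of the cubic terms. Moreover, the one remaining cancellation is measured in Hilbert--Schmidt norm and averaged against $\varrho$, so it can be read off the integral kernels. The Schatten commutator estimates of \cite{LS} and the weighted Sobolev theory of \cite{CLS} are then not needed. In particular, Theorems~3.1 and~4.1 of \cite{CLS}, which serve there as steps towards the mean-field limit, are bypassed rather than reproved.

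Several ingredients are borrowed. The purification is the Araki--Wyss representation \cite{AW}. Its use for this problem, the generator of the fluctuations and the cancellation between the two copies are due to \cite{BJPSS}. The small parameter $1/(h\sqrt N)$, the use of quantum gradients of $\sqrt{\op}$ and the Hardy bound on the exchange term come from \cite{CLS,LS}. Counting excitations with truncated weights belongs to Pickl's method \cite{Pickl,PP}. A Gr\"onwall argument for exponential moments was used for bosons in \cite{GRD}.

From now on $a$ and $\alpha$ are as in Theorem~\ref{thm:general}, and
\[
	\nu:=a+1-\alpha\in(0,\tfrac32).
\]
The letter $C$ denotes constants that depend only on $a,\alpha,\kappa,A$ and, in Part~\ref{part:MF}, on $\eta$.

\part{Propagation of Regularity}

\section{Preliminary Inequalities}

We will repeatedly use the elementary bound
\begin{equation}\label{eq:conv}
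	\big\lVert\,|x|^{-\ell}*\varrho\,\big\rVert_{L^\infty}\le C_\ell\big(\nrm{\varrho}_{L^1}+\nrm{\varrho}_{L^\infty}\big),\qquad 0\le\ell<3 .
\end{equation}

\begin{lem}
	For $j\in\{0,1\}$ and for any operator $\mu$,
	\begin{gather}
		|\nabla^jK(y)-\nabla^jK(z)|\le Ch^{-\alpha}\,(h+|y-z|)\,\big(|y|^{-\nu-j}+|z|^{-\nu-j}\big),\label{eq:holder}\\
		\nrm{\sfX_\mu}_2\le Ch^{-a}\min\big(\nrm{\mu\,m^{1/2}}_2,\nrm{m^{1/2}\mu}_2\big).\label{eq:hardy}
	\end{gather}
\end{lem}

\begin{proof}
	Let $|y|\le|z|$. The left side of \eqref{eq:holder} is at most $C|y-z|^{1-\alpha}|y|^{-\nu-j}$. This follows from the mean value theorem if $|y-z|\le|y|/2$, and from the triangle inequality otherwise. Then use $r^{1-\alpha}\le h^{-\alpha}(h+r)$. For \eqref{eq:hardy}, use $|x-y|^{-a}\le h^{-a}(1+h/|x-y|)$ and Hardy's inequality in either variable of $\mu(x,y)$.
\end{proof}

\begin{lem}\label{lem:B}
	Let $s$ be self-adjoint with $\nrm{sm}_{\cL^2}\le R$ and $\nrm{sm}_{\cL^\infty}\le R$. Put $\op=s^2$ and $B=B_{\op}$. Then, for $\Dh\in\{\Dh_{\!x},\Dh_{\!\xi}\}$,
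	\begin{align}
		\nrm{\varrho}_{L^1}+\nrm{\varrho}_{L^\infty}+\nrm{B}_\infty&\le CR^2,\label{eq:B0}\\
		\nrm{[m,B]\,m^{-1}}_\infty&\le Ch^{1-\alpha}R^2,\label{eq:B1}\\
		\nrm{[\Dh B,s]}_{\cL^2}&\le Ch^{1-\alpha}R^2\,\nrm{s}_{\cW^{1,2}}.\label{eq:B2}
	\end{align}
\end{lem}

\begin{proof}
	\emph{The density.} We have $\nrm{\varrho}_{L^1}=\nrm{s}_{\cL^2}^2\le R^2$. The convolution kernel $g$ of $m^{-1}$ satisfies $\nrm{g}_{L^2}^2=\pi^2h^{-3}$, and $s(\cdot,y)=(sm)\,g(\cdot-y)$. Hence $\varrho(y)=h^3\nrm{s(\cdot,y)}_{L^2}^2\le\pi^2R^2$.

	\emph{The direct term.} Let $V=K*\varrho$. By \eqref{eq:conv}, the functions $V$, $\nabla V$ and $\Delta V$ are bounded by $CR^2$; for $a=1$ one uses $\Delta V=-4\pi\kappa\varrho$. Since $[m,V]=-2i\hbar\nabla V\cdot\opp-\hbar^2\Delta V$, the contribution of $V$ to \eqref{eq:B1} is at most $ChR^2$. By \eqref{eq:holder} and \eqref{eq:conv},
	\[
		|\nabla V(y)-\nabla V(z)|\le Ch^{-\alpha}R^2\,(h+|y-z|).
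	\]
	Together with \eqref{eq:kernel}, this bounds $[\nabla V,s]$ as required in \eqref{eq:B2}. Also $\Dh_{\!\xi}V=0$.

	\emph{The exchange term.} On kernels, commutation with $x_j$ or $\opp_j$ commutes with multiplication by $K(x-y)$. Therefore $\Dh\sfX_{\op}=\sfX_{\Dh\op}$ and
	\[
		[\opp_j^2,\sfX_{\op}]=\sfX_{[\opp_j,[\opp_j,\op]]}+2\,\sfX_{[\opp_j,\op]}\,\opp_j .
	\]
	The subscripts are combinations of operators $\mu=\opp_j^{\,i}\op\,\opp_j^{\,i'}$ with $i+i'\le2$. Applying \eqref{eq:hardy} on a side that carries at most one $\opp_j$, we get
	\[
		h^3\nrm{\sfX_\mu}_2\le Ch^{3-a}\nrm{m\op m}_2\le Ch^{3/2-a}R^2\le Ch^{1-\alpha}R^2 .
	\]
	This completes the proofs of \eqref{eq:B0} and \eqref{eq:B1}. Finally, $\Dh\op=(\Dh s)s+s(\Dh s)$, so \eqref{eq:hardy} gives $\nrm{\sfX_{\Dh\op}}_2\le Ch^{-a}R\,\nrm{\Dh s}_2$. The contribution of the exchange term to \eqref{eq:B2} is thus at most $Ch^{3-a}R^2\nrm{\Dh s}_{\cL^2}$.
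\end{proof}

\section{Regularity for the Hartree--Fock Equation}

\begin{prop}\label{prop:reg}
	Assume \eqref{eq:hyp}. There exists $T>0$, depending only on $a,\alpha,\kappa,A$, such that on $[0,Th^\alpha]$
	\[
		\nrm{\varrho}_{L^\infty}+\nrm{\sqrt{\op}}_{\cW^{1,2}}\le C .
	\]
	On this interval $B_t:=B_{\op(t)}$ is bounded and norm-continuous, and $\op(t)=U_t\op^\init U_t^*$, where $U_t$ is the unitary propagator of $H_t=\frac12|\opp|^2+B_t$.
\end{prop}

\begin{proof}
	Let $\cX$ be the real Banach space of self-adjoint operators $s$ with $\nrm{sm}_{\cL^2}+\nrm{s}_{\cW^{1,2}}<\infty$. The free evolution is a strongly continuous group on $\cX$. For fixed $h$, Lemma~\ref{lem:B} shows that the cubic polynomial $s\mapsto i[B_{s^2},s]$ is bounded on bounded subsets of $\cX$, hence locally Lipschitz. Likewise, $s\mapsto B_{s^2}$ is continuous with values in the bounded operators on $L^2$ and on $H^2$. The equation
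	\[
		i\hbar\,\partial_ts=\big[\tfrac12|\opp|^2+B_{s^2},s\big],\qquad s(0)=\sqrt{\op^\init},
	\]
	therefore has a mild solution, which persists as long as it is bounded in $\cX$. It has the form $s(t)=U_ts(0)U_t^*$, where $U_t$ is unitary and preserves $H^2$. Thus $s\ge0$, and $s^2$ is the solution of \eqref{eq:HF}.

	Let $R(t)=A\,\nrm{mU_tm^{-1}}_\infty$, so that $\nrm{s(t)m}_{\cL^q}\le R(t)$ for $q=2$ and $q=\infty$. By Duhamel's formula,
	\[
		mU_tm^{-1}=U_t+\frac1{i\hbar}\int_0^tU_tU_\tau^*\,\big([m,B_\tau]m^{-1}\big)\big(mU_\tau m^{-1}\big)\dd\tau .
	\]
	Hence \eqref{eq:B1} gives $R(t)\le A+Ch^{-\alpha}\int_0^tR^3$. It follows that $R\le2A$ for $t\le Th^\alpha$ with a suitable $T$, and \eqref{eq:B0} bounds $\varrho$.

	Next, the gradients of $s$ satisfy, in mild form,
	\begin{align*}
		i\hbar\,\partial_t\Dh_{\!x}s&=[H_t,\Dh_{\!x}s]+[\Dh_{\!x}B_t,s],\\
		i\hbar\,\partial_t\Dh_{\!\xi}s&=[H_t,\Dh_{\!\xi}s]+[\Dh_{\!\xi}B_t,s]-i\hbar\,\Dh_{\!x}s .
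	\end{align*}
	Conjugation by $U_t$ preserves the $\cL^2$ norm, so \eqref{eq:B2} gives
	\[
		\nrm{s(t)}_{\cW^{1,2}}\le A+Ch^{-\alpha}\int_0^t\nrm{s(\tau)}_{\cW^{1,2}}\dd\tau .
	\]
	Gr\"onwall's lemma bounds this norm for $t\le Th^\alpha$. In particular, $s$ stays bounded in $\cX$ and exists on the whole interval.
\end{proof}

\part{Mean-Field Limit}\label{part:MF}

In this part $t\in[0,Th^\alpha]$, and the dependence on $t$ is often left implicit. We put
\[
	\omega=Nh^3\op,\qquad v=\sqrt\omega,\qquad u=\sqrt{1-\omega},
\]
so that $\nrm{v}_2^2=N$ and $\sqrt\eta\le u\le1$.

To avoid domain questions, we first replace $K$ in $\sfH_N$, but not in \eqref{eq:HF}, by
\[
	K^\delta(x)=\kappa\max(|x|,\delta)^{-a}.
\]
No estimate will depend on $\delta$, and we let $\delta\to0$ in Section~\ref{sec:proofs}. Note that $|K^\delta|\le|K|$ and $|K^\delta(y)-K^\delta(z)|\le|K(y)-K(z)|$. We write $K_x$ for the multiplication by $K^\delta(x-\cdot)$.

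Let $B^\delta$ be defined like $B_{\op}$, with $K^\delta$ in place of $K$, and let $Y=B^\delta-B_{\op}$. Since $h^3|\op(x,y)|\le\nrm{\varrho}_{L^\infty}$, Schur's test gives $\nrm{Y}_\infty\le2\nrm{K-K^\delta}_{L^1}\nrm{\varrho}_{L^\infty}$. We take $\delta$ so small that, for all $t\in[0,Th^\alpha]$,
\begin{equation}\label{eq:Y}
	\sqrt N\,\nrm{Y}_\infty\le h .
\end{equation}

\section{Purification and Excitations}

Let $\cG=\cF(\h\oplus\h)\simeq\cF\otimes\cF$, with left and right annihilation operators $c_{l,x}$ and $c_{r,x}$. A subscript $\sigma\in\{l,r\}$ on $\dG$, $\cN$, $\sfW$ or $\sfH_N$ indicates the copy on which the operator acts. For an operator $O$ on $\h$, we denote by $\bar O$ and $O^{\mathsf T}$ its complex conjugate and its transpose, and we write $(Oc)_x=\int O(x,y)\,c_y\dd y$. Define
\[
	b_l=u\,c_l-v\,c_r^*,\qquad b_r=\bar u\,c_r+\bar v\,c_l^* .
\]
These operators obey the canonical anticommutation relations, because $u^2+v^2=1$ and $uv=vu$. The inverse relations are $c_{\sigma,x}=\beta_{\sigma,x}+\gamma_{\sigma,x}^*$, where
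\begin{equation}\label{eq:beta}
	\beta_l=u\,b_l,\qquad\gamma_l^*=v\,b_r^*,\qquad\beta_r=\bar u\,b_r,\qquad\gamma_r^*=-\bar v\,b_l^* .
\end{equation}
Since $v$ is Hilbert--Schmidt, the Shale--Stinespring theorem \cite{SS} says that the $b$'s are unitarily equivalent to the $c$'s. So $\cG$ is also the Fock space of the $b$'s. If $\omega e_j=\lambda_je_j$ in an orthonormal basis, their vacuum is
\[
	\Omega_\omega=\prod_j\Big(\sqrt{1-\lambda_j}+\sqrt{\lambda_j}\;c_l^*(e_j)\,c_r^*(\bar e_j)\Big)\,\Omega ,
\]
where $\Omega$ is the vacuum of the $c$'s. Tracing out the right copy turns $\Omega_\omega$ into $h^3\op_{N,\op}$. In this state $\cN_l=\cN_r$ is a sum of independent Bernoulli variables, with mean $N$. It has finite moments of all orders, and $\nrm{\cN_l\Omega_\omega}^2\le N^2+N$.

Let $\dG^b$ denote second quantization with respect to the $b$'s. The \emph{number of excitations} is $\cE=\dG^b(1)$. Colons denote normal ordering with respect to the $b$'s. Thus
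\begin{equation}\label{eq:density}
	\wick{c_{\sigma,x}^*c_{\sigma,x}}=\sfQ_\sigma(x)+\big(\beta_{\sigma,x}^*\beta_{\sigma,x}-\gamma_{\sigma,x}^*\gamma_{\sigma,x}\big)+\sfQ_\sigma(x)^*,
	\qquad\sfQ_\sigma(x):=\beta_{\sigma,x}^*\gamma_{\sigma,x}^* ,
\end{equation}
and the three terms change $\cE$ by $2$, $0$ and $-2$ respectively. More generally, let $\sfP(O)=\iint O(y,z)\,b_{l,y}^*b_{r,z}^*\dd y\dd z$. Inserting \eqref{eq:beta}, we find for bounded self-adjoint $O$
\begin{equation}\label{eq:onebody}
\begin{aligned}
	\wick{\dG_l(O)}&=\dG_l(O)-\Tr(O\omega)=\sfP(uOv)+\sfD_l(O)+\sfP(uOv)^*,\\
	\wick{\dG_r(O^{\mathsf T})}&=\dG_r(O^{\mathsf T})-\Tr(O\omega)=\sfP(vOu)+\sfD_r(O)+\sfP(vOu)^*,
\end{aligned}
\end{equation}
where
\[
	\sfD_l(O)=\dG^b\big(uOu\oplus-(vOv)^{\mathsf T}\big),\qquad
	\sfD_r(O)=\dG^b\big(-vOv\oplus(uOu)^{\mathsf T}\big).
\]
All computations below take place on the vectors with finite moments of $\cN_l+\cN_r$ of all orders. These are also the vectors with finite moments of $\cE$ of all orders, by \eqref{eq:onebody} with $O=1$, its analogue with $b$ and $c$ exchanged, and \eqref{eq:P} below.

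\section{Preliminary Inequalities}

Let $\cG_n=\ker(\cE-n)$.

\begin{lem}
	Let $\Psi\in\cG_n$, let $O$ be Hilbert--Schmidt, and let $(\Xi_x)_{x\in\R^3}$ be a family of vectors of $\cG$. Then
	\begin{gather}
		\nrm{\sfP(O)\Psi}\le\sqrt{n+2}\,\nrm{O}_2\nrm{\Psi},\label{eq:P}\\
		\Big|\int\langle\Psi,\sfQ_\sigma(x)\,\Xi_x\rangle\dd x\Big|\le\sqrt{nN}\,\nrm{\Psi}\Big(\int\varrho(x)\nrm{\Xi_x}^2\dd x\Big)^{1/2}.\label{eq:Q}
	\end{gather}
\end{lem}

\begin{proof}
	A fermionic creation operator $b^*(f)$ has norm $\nrm{f}_{L^2}$. Hence $\nrm{\gamma^*_{\sigma,x}}_\infty^2=\omega(x,x)=N\varrho(x)$. Moreover $\int\nrm{\beta_{\sigma,x}\Psi}^2\dd x\le n\nrm{\Psi}^2$, since $u\le1$. The Cauchy--Schwarz inequality gives \eqref{eq:Q}. In the same way, for $\Phi\in\cG_{n+2}$,
	\[
		|\langle\Phi,\sfP(O)\Psi\rangle|\le\int\nrm{b_{l,y}\Phi}\,\nrm{O(y,\cdot)}_{L^2}\nrm{\Psi}\dd y\le\sqrt{n+2}\,\nrm{O}_2\nrm{\Phi}\nrm{\Psi}.\qedhere
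	\]
\end{proof}

The singularity of the potential enters the many-body estimates only through the next lemma.

\begin{lem}
	For $\Psi\in\cG_n$,
	\begin{gather}
		\int\varrho(x)\,\nrm{\sfD_\sigma(K_x)\Psi}^2\dd x\le Cn^2\nrm{\Psi}^2,\label{eq:D}\\
		\int\varrho(x)\,\nrm{uK_xv-vK_xu}_2^2\dd x\le CNh^{2-2\alpha}.\label{eq:comm}
	\end{gather}
\end{lem}

\begin{proof}
	We have $\sfD_\sigma(K_x)=\dG^b(S_x)$, where each of the two blocks of $S_x$ has the form $\pm JK_xJ$ with $J\in\{u,v,\bar u,\bar v\}$. By \eqref{eq:conv} and Proposition~\ref{prop:reg},
	\[
		\int\varrho(x)\,S_x^2\dd x\le\nrm{K^2*\varrho}_{L^\infty}\le C .
	\]
	On $\cG_n$, the operator $\dG^b(S_x)$ is a sum of $n$ copies of $S_x$, each acting on one variable. The triangle inequality in $L^2(\varrho\dd x)$ gives \eqref{eq:D}.

	In an eigenbasis of $\omega$, let $u_i$ and $v_i$ be the eigenvalues of $u$ and $v$. The operator $uK_xv-vK_xu$ has the entries $(u_iv_j-v_iu_j)(K_x)_{ij}$. Now
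	\[
		(u_iv_j-v_iu_j)(u_iv_j+v_iu_j)=v_j^2-v_i^2,\qquad u_iv_j+v_iu_j\ge\sqrt\eta\,(v_i+v_j),
	\]
	so $|u_iv_j-v_iu_j|\le\eta^{-1/2}|v_j-v_i|$. Therefore $\nrm{uK_xv-vK_xu}_2^2\le\eta^{-1}\nrm{[K_x,v]}_2^2$, and the left side of \eqref{eq:comm} is at most
	\[
		\frac1\eta\iint|v(y,z)|^2\int\varrho(x)\,|K(x-y)-K(x-z)|^2\dd x\dd y\dd z .
	\]
	Since $2\nu<3$, the inner integral is at most $Ch^{-2\alpha}(h+|y-z|)^2$ by \eqref{eq:holder} and \eqref{eq:conv}. We conclude with \eqref{eq:kernel} and Proposition~\ref{prop:reg}, recalling that $v=\sqrt{Nh^3}\sqrt{\op}$.
\end{proof}

\section{The Fluctuation Dynamics}

\subsection{The Generator}

With the potential $K^\delta$, let
\[
	\Psi_t=e^{-it(\sfH_{N,l}-\sfH_{N,r})/\hbar}\,\Omega_{\omega(0)} .
\]
Tracing out the right copy gives the many-body evolution of $h^3\op^\init_{N,\op}$. The distributions of $\cN_l$ and $\cN_r$ in $\Psi_t$ do not depend on $t$.

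Let $\sfU_t=\Gamma(U_t\oplus\bar U_t)$. Since $\omega(t)=U_t\,\omega(0)\,U_t^*$, the definition of the $b$'s gives $\cE_t=\sfU_t\,\cE_0\,\sfU_t^*$. The kinetic energies cancel in the derivative of $\sfU_t^*\Psi_t$, and we obtain
\begin{equation}\label{eq:generator}
	i\hbar\,\partial_t(\sfU_t^*\Psi_t)=\sfU_t^*\,\sfG\,\Psi_t,\qquad
	\sfG=\sfW_l-\sfW_r-\dG_l(B_t)+\dG_r(B_t^{\mathsf T}).
\end{equation}
On each sector of fixed $\cN_l$ and $\cN_r$, this is Duhamel's formula for a bounded perturbation. It holds in $\cG$ because $\sfG$ is bounded relative to $(\cN_l+\cN_r)^2$.

\begin{lem}\label{lem:G}
	The operator $\sfG$ changes $\cE$ by $0$, $\pm2$ or $\pm4$. If $n\le M$, $j\in\{2,4\}$, $\Psi\in\cG_n$ and $\Phi\in\cG_{n+j}$, then
	\[
		|\langle\Phi,\sfG\Psi\rangle|\le Ch^{1-\alpha}\,(n+1)\,\nrm{\Phi}\nrm{\Psi}.
	\]
\end{lem}

\begin{proof}
	We normal order $\sfW_l$ by Wick's theorem. The contractions are $\langle c_{l,y}^*c_{l,x}\rangle=\omega(x,y)$ and $\langle c_{l,y}c_{l,x}\rangle=0$. Dropping the index $l$, we get
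	\begin{align*}
		c_x^*c_y^*c_yc_x=\wick{c_x^*c_x\,c_y^*c_y}&+\omega(x,x)\,\wick{c_y^*c_y}+\omega(y,y)\,\wick{c_x^*c_x}\\
		&-\omega(x,y)\,\wick{c_x^*c_y}-\omega(y,x)\,\wick{c_y^*c_x}+\text{scalar}.
	\end{align*}
	Thus $\sfW_l=\wick{\sfW_l}+\wick{\dG_l(B^\delta)}$ up to a scalar. The same holds on the right with $(B^\delta)^{\mathsf T}$. Up to a scalar, therefore,
	\[
		\sfG=\wick{\sfW_l}-\wick{\sfW_r}+\wick{\dG_l(Y)}-\wick{\dG_r(Y^{\mathsf T})}.
	\]
	We insert \eqref{eq:density} and \eqref{eq:onebody}, and use that $K^\delta$ is even. The first claim follows, and the parts of $\sfG$ that raise $\cE$ by two and by four are
	\begin{align*}
		\sfG_2&=\frac1N\int\Big(\sfQ_l(x)\,\sfD_l(K_x)-\sfQ_r(x)\,\sfD_r(K_x)\Big)\dd x+\sfP(uYv-vYu),\\
		\sfG_4&=\frac1{2N}\iint K^\delta(x-y)\Big(\sfQ_l(x)\sfQ_l(y)-\sfQ_r(x)\sfQ_r(y)\Big)\dd x\dd y .
	\end{align*}
	The $\sfQ$'s commute with one another, so the difference of squares factors:
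	\[
		\sfG_4=\frac1{2N}\int\big(\sfQ_l(x)+\sfQ_r(x)\big)\,\sfP(uK_xv-vK_xu)\dd x .
	\]

	Let $\Phi$ and $\Psi$ be unit vectors. For $j=2$, the bounds \eqref{eq:Q}, \eqref{eq:D}, \eqref{eq:P} and \eqref{eq:Y} give
	\[
		|\langle\Phi,\sfG_2\Psi\rangle|\le\frac CN\sqrt{(n+2)N}\;n+2h\sqrt{n+2}\le C(n+1)\Big(\sqrt{n/N}+h\Big).
	\]
	This is the claim, because $n/N\le h^{2-2\alpha}$. For $j=4$, the bounds \eqref{eq:Q}, \eqref{eq:P} and \eqref{eq:comm} give
	\[
		|\langle\Phi,\sfG_4\Psi\rangle|\le\frac CN\sqrt{(n+4)N}\,\sqrt{n+2}\,\sqrt N\,h^{1-\alpha}\le Ch^{1-\alpha}(n+1).\qedhere
	\]
\end{proof}

\subsection{Bound on the Number of Excitations}

\begin{prop}\label{prop:exp}
	There exists $\theta>0$, depending only on $a,\alpha,\kappa,A,\eta$, such that for all $t\in[0,Th^\alpha]$,
	\[
		\big\langle\Psi_t,e^{2\theta\min(\cE_t,M)}\Psi_t\big\rangle\le e .
	\]
\end{prop}

\begin{proof}
	Let $\vartheta(t)=\exp(-\Lambda h^{-\alpha}t)$, with $\Lambda>0$ to be chosen. Set
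	\[
		\hat n=\min(n,M),\qquad w_n=e^{\vartheta\hat n},\qquad F(t)=\sum_nw_n\nrm{\psi_n}^2,
	\]
	where $\psi_n$ is the component of $\Psi_t$ in $\ker(\cE_t-n)$. The weight is bounded and $\cE_t=\sfU_t\cE_0\sfU_t^*$. Hence \eqref{eq:generator} and the symmetry of $\sfG$ give
	\[
		F'=\vartheta'\sum_n\hat n\,w_n\nrm{\psi_n}^2+\frac2\hbar\sum_{j\in\{2,4\}}\sum_{n<M}(w_{n+j}-w_n)\operatorname{Im}\langle\psi_{n+j},\sfG\psi_n\rangle .
	\]
	The terms with $n\ge M$ are absent because $w_{n+j}=w_n$ for them. Since $\vartheta\le1$, we have $0\le w_{n+j}-w_n\le C\vartheta\sqrt{w_nw_{n+j}}$. By Lemma~\ref{lem:G}, the double sum, with its prefactor, is at most
	\[
		Ch^{-\alpha}\vartheta\sum_{j\in\{2,4\}}\sum_{n<M}(n+1)\Big(w_n\nrm{\psi_n}^2+w_{n+j}\nrm{\psi_{n+j}}^2\Big)
		\le C_0h^{-\alpha}\vartheta\sum_n(\hat n+1)\,w_n\nrm{\psi_n}^2 .
	\]
	Here we used that $n\le\min(n+j,M)$ when $n<M$, and $C_0$ does not depend on $\Lambda$. Choose $\Lambda=C_0$. The terms containing $\hat n$ cancel, and we are left with $F'\le-\vartheta'F$. Since $F(0)=1$, this yields $F(t)\le e^{1-\vartheta(t)}\le e$. The claim follows with $2\theta=e^{-\Lambda T}$.
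\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	By duality, $\nrm{\op_{N:1}-\op}_{\cL^p}$ is the supremum of $h^{3/p}|\Tr(O(\op_{N:1}-\op))|$ over self-adjoint $O$ of finite rank with $\nrm{O}_{p'}\le1$. Fix such an $O$. The operator $\dG(O)$ is bounded. On the $n$-particle sector, its eigenvalues are sums of the eigenvalues of $O$ over $n$ distinct modes. H\"older's inequality therefore gives
	\begin{equation}\label{eq:dG}
		\nrm{\dG(O)\Phi}\le\nrm{\cN^{1/p}\Phi}.
	\end{equation}

	\emph{Step 1: the quasi-free datum.} Let $\op_N^\init=\op_{N,\op}^\init$, and keep the potential $K^\delta$ for now. With $\sfZ=\dG_l(O)-\Tr(O\omega)$,
	\[
		Nh^3\Tr\big(O(\op_{N:1}-\op)\big)=\langle\Psi_t,\sfZ\Psi_t\rangle .
	\]
	Split $\Psi_t=\Psi^\le+\Psi^>$ according to whether $\cE_t\le M$ or $\cE_t>M$. Then
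	\[
		|\langle\Psi_t,\sfZ\Psi_t\rangle|\le\nrm{\sfZ\Psi^\le}+\nrm{\Psi^>}\,\nrm{\sfZ\Psi_t}.
	\]
	Proposition~\ref{prop:exp} gives $\nrm{(\cE_t+1)\Psi^\le}\le C$ and $\nrm{\Psi^>}\le Ce^{-\theta M}$. By \eqref{eq:onebody}, by \eqref{eq:P} and its adjoint, and since $\nrm{O}_\infty\le1$,
	\[
		\nrm{\sfZ\Psi^\le}\le C\,(1+\nrm{Ov}_2)\,\nrm{(\cE_t+1)\Psi^\le}\le C\,(1+\nrm{Ov}_2).
	\]
	If $p\ge2$, then $\nrm{Ov}_2\le\nrm{O}_2\le1$. If $p<2$, put $1/q=1/p-1/2$. Since $\nrm{v}_\infty^2\le A^2Nh^3$,
	\[
		\nrm{Ov}_2\le\nrm{v}_q\le\nrm{v}_2^{2/q}\,\nrm{v}_\infty^{2/p'}\le CN^{1/2}h^{3/p'} .
	\]
	Finally, \eqref{eq:dG} and the bounds $\nrm{\cN_l\Psi_t}\le2N$ and $\nrm{\omega}_p\le N^{1/p}$ give $\nrm{\sfZ\Psi_t}\le3N^{1/p}$. Altogether,
	\begin{equation}\label{eq:qf}
		h^{3/p}\,\big|\Tr\big(O(\op_{N:1}-\op)\big)\big|\le\frac C{Nh^{3/p'}}\Big(1+N^{1/2}h^{3/p'}+N^{1/p}e^{-\theta M}\Big).
	\end{equation}

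	\emph{Step 2: removal of the regularization.} On each $n$-particle sector, the Hamiltonians with potentials $K^\delta$ and $K$ are self-adjoint on $H^2$. By Hardy's inequality and dominated convergence, the former converge to the latter on every vector of $H^2$ as $\delta\to0$. Hence the propagators converge strongly on $\cF$, and the evolved states converge in trace norm. Since $\dG(O)$ is bounded, \eqref{eq:qf} holds for the potential $K$.

	\emph{Step 3: general data.} Let $\mu(t)$ be the many-body evolution of $\op_N^\init-\op_{N,\op}^\init$. By linearity, it adds at most $h^{3/p}N^{-1}|\Tr(\dG(O)\mu(t))|$ to the left side of \eqref{eq:qf}. By \eqref{eq:dG}, and because $\sfH_N$ commutes with $\cN$,
	\[
		\big|\Tr\big(\dG(O)\mu(t)\big)\big|\le\nrm{(\cN+N)^{1/p}\mu(t)}_1=h^{-3}\,\nrm{\op_N^\init-\op_{N,\op}^\init}_{\cL^1_{1/p}} .
	\]
	Taking the supremum over $O$ completes the proof.
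\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Since $a<1/2$, we can apply Theorem~\ref{thm:general} with $\alpha=0$, so that $M=Nh^2$ and $1<M\le N$. The condition on $k$ implies $k\ge\frac{\ln N}{p\ln M}\ge\frac1p$. Hence the $\cL^1_{1/p}$ norm is bounded by the $\cL^1_k$ norm, and
	\[
		N^{1/p}e^{-\theta M}\le M^ke^{-\theta M}\le(k/\theta)^k .
	\]
	If $M\ge\theta^{-1}\ln N$, we have instead $N^{1/p}e^{-\theta M}\le1$, whatever the value of $k$. Both assertions follow.
\end{proof}

\end{document}
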